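\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\text{-Mod}}
\newcommand{\Alg}{\text{-Alg}}
\newcommand{\C}{\mathcal C}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}

\begin{document}

\title[Units and the Lifting Theorem]{Spectra of units and the Lifting
Theorem for generalized Hurewicz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
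Kuhn's Lifting Theorem says that, away from $(p-1)!$, the Hurewicz map
$$\pi_*(X) \ra R_*(\Oinfty X)$$
carries the $s$th stage of the $R$--based Adams filtration to the $p^s$th
power of the augmentation ideal, and does so through natural maps of
commutative $S$--algebras. We give a short proof of the full statement.

After passing to spectra of units, the obstruction to lifting from the $c$th
to the $pc$th power of the ideal is a map into a single spectrum. A transfer
argument shows that this spectrum is a wedge of $R$--modules, so one step of
the Adams resolution kills the obstruction. The proof uses no composition
products, no calculation of Andr\'e--Quillen homology, and no Goodwillie
calculus, and it is the same for all $p$ and $s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of Adams filtration on the Hurewicz map of an
infinite loopspace.

The simplest instance is an old fact about group rings. Let $G$ be an abelian
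group and let $I \subset \Z/p[G]$ be the augmentation ideal. Then
$g^{p^s}-1$ lies in $I^{p^s}$ for every $g \in G$. One way to see this is to
regard $g \mapsto g$ as a homomorphism into the group of units $1+I$. Each
quotient $(1+I^c)/(1+I^{pc})$ is a $\Z/p$--module, so each time we take a
$p$th power we move from $1+I^c$ into $1+I^{pc}$.

In \cite{kuhn}, N.~Kuhn proved a far-reaching topological version of this
fact, inspired by results of Lannes and Zarati \cite{lz}. The group becomes
a connective spectrum $X$, the group ring becomes
$R \sm \Sinfty (\Oinfty X)_+$, and divisibility by $p^s$ becomes Adams
filtration $s$. Our aim is to show that the argument with units proves his
theorem as well.

\subsection{The Lifting Theorem}

Fix a prime $p$ and a connective commutative $S$--algebra $R$ with
$\pi_0(S) \ra \pi_0(R)$ onto. Write $S(1)$ for the fiber of $S \ra R$; the
hypothesis says that $S(1)$ is connective. Put $S(s) = S(1)^{\sm s}$ and
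$X(s) = S(s) \sm X$. The fibration sequences
$$ X(s+1) \ra X(s) \ra R \sm X(s)$$
make up the $R$--based Adams resolution of $X$.

Write $S\Mod_{\geq 0}$ for connective spectra and $S\Alg$ for nonunital
commutative $S$--algebras. For connective $X$, the augmentation ideal of
$\Sinfty (\Oinfty X)_+$ is an object $I(X)$ of $S\Alg$, with underlying
spectrum $\Sinfty \Oinfty X$. Its derived powers form a tower
$$ I(X) \la I^2(X) \la I^3(X) \la \cdots $$
in $S\Alg$, whose definition is recalled in \S\ref{filtration sec}.

To localize away from $(p-1)!$, we use the coefficient ring
$$\Lambda = R[1/(p-1)!].$$
Let $\tilde h_0: I(X) \ra \Lambda \sm I(X)$ be induced by the unit of
$\Lambda$. Its adjoint induces the Hurewicz map
$h_*: \pi_*(X) \ra \Lambda_*(\Oinfty X)$. The following is
\cite[Theorem 1.2]{kuhn}.

\begin{thm}[Lifting Theorem] \label{lifting thm}
There are maps $\tilde h_s$, for $s \geq 1$, making the diagram
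\begin{equation*}
\xymatrix{
I(X(0)) \ar[d]^{\tilde h_0} & I(X(1)) \ar[d]^{\tilde h_1} \ar[l] &
I(X(2)) \ar[d]^{\tilde h_2} \ar[l] & \cdots \ar[l] \\
\Lambda \sm I(X) & \Lambda \sm I^p(X) \ar[l] &
\Lambda \sm I^{p^2}(X) \ar[l] & \cdots \ar[l] }
\end{equation*}
commute in the homotopy category of finitary functors
$S\Mod_{\geq 0} \ra S\Alg$.
\end{thm}

As the bottom row is already local, it makes no difference whether one also
localizes the top row. Forgetting products and taking adjoints gives
compatible natural maps of based spaces
$\Oinfty X(s) \ra \Oinfty(\Lambda \sm I^{p^s}(X))$, which is the form of the
theorem stated as \cite[Theorem 1.3]{kuhn}.

The only earlier proof that we know is Kuhn's, which has three parts. A lift
of $I(X(1))$ to $I^2$ comes from the calculation of the topological
Andr\'e--Quillen homology of $I(X)$ \cite{bm, kuhn06}. For odd $p$, this is
lifted further to $I^p$ by applying Goodwillie calculus to connective covers.
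The passage from $s=1$ to general $s$ uses composition products
$(I^c)^d \ra I^{cd}$, together with their compatibility and change of rings
properties, which are developed in the companion paper \cite{kp}.

We replace all three parts by one obstruction argument. The functor $I$ has a
right adjoint $U$, which sends an algebra $A$ to the spectrum of units of the
form $1+A$. Natural algebra maps out of $I(X(s))$ therefore correspond to
maps of spectra out of $S(s)$. In particular, the obstruction to lifting from
$I^c$ to $I^{pc}$ is a map from $S(s)$ to a fixed spectrum $Q(c,pc)$. This
spectrum is built from $R$--modules $N_d$, with $c \leq d < pc$. For
$d \geq 2$, we show that $N_d$ vanishes unless $d$ is a power of a prime
$q \geq p$, and that it is then $q$--complete. Such a prime has at most one
power in the interval $[c,pc)$, so there are no extensions among the $N_d$.
Thus $Q(c,pc)$ is an $R$--module, and the obstruction dies on $S(s+1)$.

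Standard background is collected in \S\ref{background sec}, and the proof is
in \S\ref{proof sec}. We take only definitions from \cite{kuhn, kp}.

\begin{rem} \label{addendum rem}
Some applications in \cite{kuhn} also need $\tilde h_s$ to commute with the
assembly maps $K \otimes F(X) \ra F(K \sm X)$, for based spaces $K$
\cite[Addendum 1.4]{kuhn}. This holds for our maps, since assembly is natural
in the reduced functor $F$.
\end{rem}

\subsection{Application: the Connectivity Theorem}

Kuhn's finiteness and atomicity theorems, and his calculations for $BO$ and
$tmf$, rest on the following consequence \cite[Theorem 1.6]{kuhn}.

\begin{cor}[Connectivity Theorem]
Let $X$ be $(c-1)$--connected, with $c>0$. If $\alpha \in \pi_n(X)$ has
$R$--based Adams filtration at least $s$ and $n<cp^s$, then
$h_*(\alpha) = 0$ in $\Lambda_n(\Oinfty X)$.
\end{cor}

\begin{proof}
By Theorem \ref{lifting thm}, $h_*(\alpha)$ comes from
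$\Lambda_n(I^{p^s}(X))$. This group is zero: $I(X)$ is $(c-1)$--connected, so
formula (\ref{bar}) below exhibits $I^{d}(X)$ as a realization of
$(cd-1)$--connected spectra.
\end{proof}

\medskip
\noindent{\bf Acknowledgements} \ The theorem is Kuhn's, as is the plan of
lifting through the filtration by obstruction theory in a functor category.
The adjunction for units is due to May, Quinn and Ray \cite{mqr}, and in its
modern form to Ando, Blumberg, Gepner, Hopkins and Rezk \cite{abghr}. The
idea that units are additive in a range once $(p-1)!$ is inverted is familiar
from truncated logarithms \cite{ms, hms}, though we construct no logarithm.
Lemma \ref{pirashvili lem} is Pirashvili's vanishing lemma \cite{pirashvili},
transcribed for spectra. Combining it with binomial coefficients to isolate
prime powers is a standard device in functor homology \cite{fls}, and a
related transfer argument appears in \cite[\S 1.3]{kuhn}. What we add is the
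splitting of $Q(c,pc)$ and its use to prove the Lifting Theorem.

\section{Background material} \label{background sec}

\subsection{Finitary functors} \label{functor sec}

We work in the $\infty$--categories of spectra and of algebras, so all
constructions are derived and all natural transformations are coherent.
Limits and sifted colimits in $S\Alg$ are computed on underlying spectra, and
$A \mapsto S \vee A$ is an equivalence from $S\Alg$ to augmented commutative
$S$--algebras \cite[\S\S 3.2.2, 3.2.3, 5.4.4]{ha}.

Let $\C$ be the essentially small $\infty$--category of finite connective
spectra. A functor on $S\Mod_{\geq 0}$ is {\em finitary} if it preserves
filtered colimits. Since $S\Mod_{\geq 0} = \operatorname{Ind}(\C)$,
restriction identifies finitary functors on $S\Mod_{\geq 0}$ with arbitrary
functors on $\C$ \cite[Proposition 5.3.5.10]{htt}. The objectwise model
structure used in \cite[\S 2.5]{kuhn} presents this functor
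$\infty$--category, by the usual rectification of coherent diagrams in a
combinatorial simplicial model category \cite[Proposition 4.2.4.4]{htt}.
Thus we may prove Theorem \ref{lifting thm} in $\Fun(\C, S\Alg)$.

\subsection{The augmentation ideal filtration} \label{filtration sec}

Let $D_n(V) = (V^{\sm n})_{h\Sigma_n}$. The objects of $S\Alg$ are the
algebras over the reduced commutative operad $\Com$, whose monad is
$\PP V = \bigvee_{n \geq 1} D_n(V)$. For $1 \leq c \leq e \leq \infty$, with
$c$ finite, let $\Com^{[c,e)}$ be the subquotient $\Com$--bimodule of $\Com$
which is $S$ in arities $c \leq n < e$ and $*$ in all others. Form the bar
construction
$$ I^c(X)/I^e(X) = B(\Com^{[c,e)}, \Com, I(X)).$$
When $e = \infty$, this is the definition of $I^c(X)$ in \cite{kuhn, kp}, and
$I^1(X) \simeq I(X)$. The algebra structure comes from the left action on the
bimodule. The underlying spectrum is the realization of the simplicial
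spectrum
\begin{equation} \label{bar}
k \longmapsto \bigvee_{c \leq n < e} D_n(\PP^k I(X)).
\end{equation}
This formula shows that these functors are finitary and have connective
values.

We abbreviate
$$ J^c = \Lambda \sm I^c, \qquad J^c/J^e = \Lambda \sm (I^c/I^e).$$
Let $T(X)$ be the underlying spectrum of $I^1(X)/I^2(X)$. All we need to know
about $T$ is that its values are connective and $T(*) \simeq *$. Finally, let
$z(M)$ denote a spectrum $M$ with the zero multiplication. The next lemma is
well known; compare \cite{hh, kp}.

\begin{lem} \label{filtration lem}
{\bf (a)} For $c \leq d \leq e \leq \infty$, with $d$ finite, there is a
fibration sequence $J^d/J^e \ra J^c/J^e \ra J^c/J^d$ in $\Fun(\C,S\Alg)$.

\noindent{\bf (b)} If $e<\infty$, the ring $\pi_0((J^c/J^e)(X))$ is
nilpotent.

\noindent{\bf (c)} There is a natural equivalence
$J^d/J^{d+1} \simeq z(\Lambda \sm D_d T)$.
\end{lem}

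\begin{proof}
The bimodule maps $\Com^{[d,e)} \ra \Com^{[c,e)} \ra \Com^{[c,d)}$ have zero
composite, and give a split cofibration sequence of spectra in each
simplicial degree of (\ref{bar}). This proves (a).

The left action multiplies $n$ terms of arity at least $c$ into arity at
least $nc$. So the $n$--fold product on $J^c/J^e$ is zero when $nc \geq e$.
This proves (b), and shows that $J^d/J^{d+1}$ has the zero multiplication.

Operations of arity at least 2 also act by zero on the right of
$\Com^{[d,d+1)}$. Hence the simplicial spectrum (\ref{bar}) for $[d,d+1)$ is
obtained by applying $D_d$ to the one for $[1,2)$. As $D_d$ commutes with
realization, (c) follows.
\end{proof}

\subsection{The spectrum of units}

We use the following classical fact \cite{mqr}, \cite[\S 1.3]{abghr}. The
functor $X \mapsto \Sinfty(\Oinfty X)_+$, from connective spectra to
commutative $S$--algebras, has a right adjoint $gl_1$. The space
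$\Oinfty gl_1(B)$ is naturally the union of those components of $\Oinfty B$
which are invertible in $\pi_0(B)$.

For $A \in S\Alg$, let $U(A)$ be the fiber of the split map
$gl_1(S \vee A) \ra gl_1(S)$. It is a connective spectrum.

\begin{lem} \label{units lem}
{\bf (a)} $U$ is right adjoint to $I: S\Mod_{\geq 0} \ra S\Alg$.

\noindent{\bf (b)} There is a natural map $\Oinfty U(A) \ra \Oinfty A$, which
is an equivalence if $\pi_0(A)$ is nilpotent.

\noindent{\bf (c)} For connective $M$, there is a natural equivalence of
spectra $Uz(M) \simeq M$.
\end{lem}

\begin{proof}
A map $I(X) \ra A$ is a map $\Sinfty(\Oinfty X)_+ \ra S \vee A$ over $S$.
This is a map $X \ra gl_1(S \vee A)$ together with a null homotopy of its
projection to $gl_1(S)$, which proves (a).

The fiber of $\Oinfty(S \vee A) \ra \Oinfty S$ over $1$ is $\Oinfty A$. In
it, $\Oinfty U(A)$ consists of the components $x$ such that $1+x$ is
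invertible in $\Z \oplus \pi_0(A)$. This proves (b).

By (b), $\Oinfty Uz \simeq \Oinfty$; in particular $Uz$ preserves finite
products. Now a finite product preserving functor from an additive
$\infty$--category to connective spectra is determined by its underlying
functor to spaces \cite[Corollary 2.10]{ggn}. (In our case, the
$\Gamma$--space of $Uz(M)$ sends a finite based set $K$ to
$\Oinfty Uz(K \sm M) \simeq \Oinfty(K \sm M)$, so it is the $\Gamma$--space
of $M$.) This proves (c).
\end{proof}

\subsection{Complete spectra}

For an integer $g \geq 1$, a spectrum $E$ is {\em $g$--complete} if the
function spectrum
$$F(S[1/g],E) = \operatorname{holim}\,(E \xla{g} E \xla{g} \cdots)$$
is contractible. Such spectra are closed under shifts, retracts and limits.

\begin{lem} \label{complete lem}
{\bf (a)} If each $\pi_n(E)$ is killed by some power of $g$, then $E$ is
$g$--complete.

\noindent{\bf (b)} If $E$ is $g$--complete and $g$ acts invertibly on $E$,
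then $E \simeq *$.

\noindent{\bf (c)} Let $q$ and $q'$ be distinct primes. If $E$ is
$q$--complete and $E'$ is $q'$--complete, then every map $E \ra E'$ is null.
\end{lem}

\begin{proof}
Part (a) follows from the Milnor sequence, and (b) is clear. In (c), the
cofiber $E/q'$ is $q$--complete and $q$ acts invertibly on it, so it is
contractible. Thus $E \simeq E \sm S[1/q']$, and
$[E,E'] = [E, F(S[1/q'],E')] = 0$.
\end{proof}

\section{The proof of Theorem \ref{lifting thm}} \label{proof sec}

\subsection{The proof, modulo two lemmas}

For a functor $F$ from $\C$ to spectra, let $L(F)$ be the spectrum of natural
transformations $X \ra F(X)$. That is, $L(F)$ is the mapping spectrum, in the
stable $\infty$--category $\Fun(\C,S\Mod)$, from the inclusion of $\C$ to
$F$. The functor $L$ preserves limits, and in particular is exact.

Let $Y$ be a connective spectrum and $A: \C \ra S\Alg$ a functor. Lemma
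\ref{units lem}(a) gives bijections of sets of homotopy classes
\begin{equation} \label{adjunction}
[I(Y \sm -), A] \ \cong \ [Y \sm -, UA] \ \cong \ [Y, L(UA)].
\end{equation}
They are natural in $Y$ and $A$, and so preserve null maps.

For $1 \leq d \leq e < \infty$, define spectra
$$ Q(d,e) = L(U(J^d/J^e)), \qquad N_d = L(\Lambda \sm D_d T).$$
Each $N_d$ is an $R$--module, being a spectrum of maps into an $R$--module.

\begin{lem} \label{layer lem}
For $d<e<\infty$, there is a cofibration sequence
$$ Q(d+1,e) \ra Q(d,e) \ra N_d.$$
\end{lem}

\begin{lem} \label{prime lem}
Let $d \geq 2$. If $d$ is a power of a prime $q \geq p$, then $N_d$ is
$q$--complete. Otherwise $N_d \simeq *$.
\end{lem}

Both are proved in \S\ref{lemma sec}.

\begin{proof}[Proof of Theorem \ref{lifting thm}]
We first show that, for every $c \geq 1$,
\begin{equation} \label{splitting}
Q(c,pc) \simeq \bigvee_{c \leq d < pc} N_d.
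\end{equation}
Use Lemma \ref{layer lem} and downward induction on $d$, starting from
$Q(pc,pc) \simeq *$. It suffices to see that every map $N_d \ra \Sigma N_k$
with $c \leq d<k<pc$ is null. If $c=1$, then $1<k<p$, so $N_k \simeq *$ by
Lemma \ref{prime lem}. If $c \geq 2$, we may assume by the same lemma that
$d$ and $k$ are powers of primes $q, q' \geq p$. These primes are distinct,
because $1<k/d<p$. So the map is null by Lemma \ref{complete lem}(c).

By (\ref{splitting}), $Q(c,pc)$ admits an $R$--module structure.

Now suppose that $\tilde h_s: I(X(s)) \ra J^c(X)$ has been constructed, where
$c = p^s$. Under (\ref{adjunction}), the composite
$$ I(X(s)) \xra{\tilde h_s} J^c(X) \ra (J^c/J^{pc})(X)$$
corresponds to a map $S(s) \ra Q(c,pc)$. Since the target is an $R$--module,
this map factors through $R \sm S(s)$, and so is null on $S(s+1)$. By
(\ref{adjunction}) again, the composite
$$ I(X(s+1)) \ra I(X(s)) \xra{\tilde h_s} J^c(X) \ra (J^c/J^{pc})(X)$$
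is null in $\Fun(\C,S\Alg)$. By Lemma \ref{filtration lem}(a), the map
$I(X(s+1)) \ra J^c(X)$ therefore lifts to $J^{pc}(X)$. Any such lift serves
as $\tilde h_{s+1}$.
\end{proof}

\subsection{Proof of the lemmas} \label{lemma sec}

\begin{proof}[Proof of Lemma \ref{layer lem}]
As $U$ is a right adjoint, Lemma \ref{filtration lem}(a) gives a fibration
sequence of functors to {\em connective} spectra
$$ U(J^{d+1}/J^e) \ra U(J^d/J^e) \ra U(J^d/J^{d+1}).$$
By Lemmas \ref{filtration lem}(b) and \ref{units lem}(b), the second map on
$\pi_0$ is, as a map of sets, $\pi_0(J^d/J^e) \ra \pi_0(J^d/J^{d+1})$. This
is onto, since $J^{d+1}/J^e$ is connective. So we have a fibration sequence
of functors to all spectra. Its last term is $\Lambda \sm D_dT$, by Lemmas
\ref{filtration lem}(c) and \ref{units lem}(c). Now apply $L$.
\end{proof}

For Lemma \ref{prime lem}, we need the following observation.

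\begin{lem}[Pirashvili's lemma] \label{pirashvili lem}
Let $F$ and $G$ be functors from $\C$ to spectra with
$F(*) \simeq G(*) \simeq *$. Then $L(F \sm G) \simeq *$.
\end{lem}

\begin{proof}
Since $F$ may be replaced by any of its shifts, it is enough to show that
every natural map $\theta: X \ra F(X) \sm G(X)$ is null. We compute in the
homotopy category of functors. Let $r_1, r_2: X \vee X \ra X$ be the
projections, and let $\psi$ be the composite
$$ X \vee X \xra{\theta} F(X \vee X) \sm G(X \vee X)
\xra{F(r_1) \sm G(r_2)} F(X) \sm G(X).$$
For any natural map $f: X \ra X \vee X$, naturality of $\theta$ gives
$$\psi \circ f = (F(r_1 f) \sm G(r_2 f)) \circ \theta.$$
If $f$ is either inclusion, then one of $r_1f$, $r_2f$ factors through $*$,
so $\psi \circ f = 0$. Hence $\psi = 0$. Taking $f$ to be the diagonal gives
$\theta = \psi \circ f = 0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prime lem}]
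Let $g$ be the greatest common divisor of the binomial coefficients
$\binom{d}{i}$ with $0<i<d$. We claim that $N_d$ is $g$--complete.

For a spectrum $V$ with an action of $\Sigma_d$, put
$$ N(V) = L\big( (\Lambda \sm V \sm T^{\sm d})_{h\Sigma_d} \big).$$
This is an exact functor of $V$, and $N(S) = N_d$. For $0<i<d$, let
$V_i = \Sinfty \big(\Sigma_d/(\Sigma_i \times \Sigma_{d-i})\big)_+$. By Lemma
\ref{pirashvili lem},
$$ N(V_i) \simeq L(\Lambda \sm D_iT \sm D_{d-i}T) \simeq *.$$
The transfer and the fold map are equivariant maps $S \ra V_i \ra S$, whose
composite has degree $\binom{d}{i}$. A suitable integer linear combination of
these composites is an equivariant map $\phi: S \ra S$ of degree $g$ with
$N(\phi)$ null. Thus $N_d$ is a retract of $N(C)$, where $C$ is the cofiber
of $\phi$.

The spectrum underlying $C$ is the mod $g$ Moore spectrum. So
$\Lambda \sm C \sm T(X)^{\sm d}$ is connective, with homotopy groups killed
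by $g^2$. The homotopy orbit spectral sequence lies in the first quadrant,
and shows that $\pi_n$ of $(\Lambda \sm C \sm T(X)^{\sm d})_{h\Sigma_d}$ is
killed by $g^{2(n+1)}$. By Lemma \ref{complete lem}(a), this spectrum is
$g$--complete for every $X$. Since $L$ commutes with $F(S[1/g],-)$, the
spectrum $N(C)$ is $g$--complete, and so is its retract $N_d$. This proves
the claim.

Suppose that a prime $q$ divides $g$, and write $d = q^jm$ with $m$ prime to
$q$. Then $1+t^d \equiv (1+t)^d \equiv (1+t^{q^j})^m$ modulo $q$, which
forces $m=1$. So either $g=1$, or $d$ and $g$ are both positive powers of one
prime $q$. If $g=1$ or $q<p$, then $g$ is invertible in $\Lambda$, and
$N_d \simeq *$ by Lemma \ref{complete lem}(b). In the remaining case,
$q \geq p$ and $S[1/g] = S[1/q]$, so $N_d$ is $q$--complete.
\end{proof}

\begin{rem}
If $R$ is $p$--local, Lemmas \ref{prime lem} and \ref{complete lem}(b) show
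that $N_d \simeq *$ unless $d$ is a power of $p$. The splitting
(\ref{splitting}) then reads $Q(p^s,p^{s+1}) \simeq N_{p^s}$. This accounts
for the exponent in the Lifting Theorem: only the layers indexed by powers of
$p$ can obstruct a natural lift, and each is passed with one step of the
Adams resolution.
\end{rem}

\end{document}
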